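\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fC}{\mathfrak C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\gL}{\Lambda}
\newcommand{\go}{\omega}
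\newcommand{\gep}{\varepsilon}
\newcommand{\tri}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Vect}{\mathrm{Vec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LKer}{LKer}

\begin{document}
\title[Semi kernels and classes of prime power dimension]{Semi kernels and conjugacy classes of prime power dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a semisimple Hopf algebra over $\C$. We prove that the conjugacy classes of $H$ of prime power dimension generate a normal left coideal subalgebra which is nilpotent-by-abelian, hence solvable. This Hopf analogue of Kazarin's theorem strengthens the Burnside type theorem of Cohen and Westreich and removes its hypothesis of quasitriangularity. For a single prime we obtain a finer structure, which examples show to be sharp. It follows that every semisimple Hopf algebra of dimension $p^aq^b$ is solvable in the sense of Cohen and Westreich. We also sharpen their theorem on semi kernels: the order of the root of unity attached to a class $\fC$ divides $\dim H/\dim\fC$.
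\end{abstract}
\maketitle

\section*{Introduction}

A conjugacy class of prime power size forces much more on a finite group than the non-simplicity found by Burnside. Kazarin \cite{ka} proved that the normal subgroup it generates is solvable. This subgroup lies in the second Fitting subgroup \cite{cc}, and its derived subgroup is a $p$-group when the class size is a power of $p$ \cite{css}.

For a semisimple Hopf algebra $H$, Cohen and Westreich \cite{cw1} related the character table to normal left coideal subalgebras by means of semi kernels. They deduced an analogue of Burnside's criterion for quasitriangular $H$. We sharpen the theorem on semi kernels, and we replace the criterion by a structure theorem, valid for all $H$, which contains the three results on groups just quoted.

\medskip
Here is the plan. The preliminaries recall the conjugacy classes $\fC_j$, their isotypic sums $\fC^j$, the central primitive idempotents $F_j$ of the character algebra $R(H)$, and the $\go$-left kernels $\LKer^\go_V$. We write $[A,B]\le M$ when the adjoint action of $A$ on $B$ is trivial in the Hopf quotient $H/\!/M$. Abelian, nilpotent and solvable normal left coideal subalgebras are defined from this relation as for groups.

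\medskip
The main theorem of \cite{cw1}, Theorem 3.5 there, characterizes the inclusion $\fC^j\subset\LKer^\go_V$ for irreducible $V$, and shows that the order of $\go$ then divides $\dim H$. In \S 2 we prove:

\medskip\noindent{\bf Theorem \ref{kernel}:} Let $V\ne0$ be an $H$-module with character $\chi$, and let $|\go|=1$.

(i) For every idempotent $f$ of $R(H)$, central or not, $\gL\leftharpoonup fH^*\subset \LKer^\go_V$ if and only if $\chi f=\go\langle\chi,1\rangle f$.

(ii) If $\fC^j\subset\LKer^\go_V$, then $\go$ is a root of unity whose order divides $\dim H/\dim\fC_j$.

\medskip
In \S 3 we define a commutator of two fusion subcategories of a braided fusion category and prove a Fitting theorem for it. In \S 4 we apply it to categories generated by simple objects of prime power dimension. Etingof, Nikshych and Ostrik \cite[\S 7]{eno2} showed that an integral modular category with a non-invertible object of this kind has a non-trivial symmetric subcategory. We combine their vanishing lemma with Kazarin's idea of using a principal block for a second prime. In \S 5 this yields our main result.

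\medskip\noindent{\bf Theorem \ref{main}:} Let $N$ be the subalgebra of $H$ generated by a family of conjugacy classes, each of prime power dimension.

(i) There is a nilpotent normal left coideal subalgebra $M\subset N$ with $[N,N]\le M$. In particular $N$ is solvable.

(ii) If all the dimensions are powers of one prime $p$, then $M$ can be chosen to contain normal left coideal subalgebras $L_1\subset L_2$ such that $\dim M/\dim L_2$ is a power of $p$ and
$$[N,L_1]\le\C,\qquad [N,L_2]\le L_1,\qquad [M,L_2]\le\C.$$

\medskip
Thus in (ii), $N$ is $p$-by-abelian modulo two central layers. For groups these layers can be dispensed with. For Hopf algebras both are needed, even when $H$ is factorizable (Example \ref{sharp}).

\medskip
In \S 6 we remove quasitriangularity from the Burnside criterion \cite[Theorem 4.5]{cw1} and from the solvability assertion of \cite[Theorem 3.11]{cw2}.

\medskip\noindent{\bf Theorem \ref{paqb}:} Every semisimple Hopf algebra over $\C$ of dimension $p^aq^b$ is solvable in the sense of \cite{cw2}.

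\medskip
Finally, Burciu \cite[Theorem 4.10]{bu3} recently proved that a weakly integral braided fusion category is solvable if \emph{all} its conjugacy classes have prime power dimension. Theorem \ref{fusion} needs only that the classes of prime power dimension generate the others, and it replaces the braiding by commutativity of the Grothendieck ring.

\section{Preliminaries}

The ground field is $\C$, all modules are finite dimensional, and $1$ counts as a power of every prime. Let $H$ be a semisimple Hopf algebra with idempotent integral $\gL$. The character $\lambda$ of the regular representation is an integral of $H^*$. The antipodes of $H$ and $H^*$ are $S$ and $s$. For $a,h\in H$ and $x\in H^*$ we write
$$a\tri h=\sum a_1hS(a_2),\quad x\rightharpoonup h=\sum h_1\langle x,h_2\rangle,\quad h\leftharpoonup x=\sum\langle x,h_1\rangle h_2.$$

The irreducible characters $\chi_0=\gep,\chi_1,\dots$, of degrees $d_0,d_1,\dots$, span the semisimple algebra $R(H)$. Let $F_j$ be its central primitive idempotents. As in \cite{cw1}, a {\bf conjugacy class} is a subspace $\fC_j=\gL\leftharpoonup f_jH^*$, where $f_j$ is a primitive idempotent of $F_jR(H)$, and $\fC^j=\gL\leftharpoonup F_jH^*$. The space $H$ is a direct sum of conjugacy classes, one of which is $\C=\C1$, and their dimensions divide $\dim H$ \cite{zh}. For every choice of $f_j$ one has (see the proof of \cite[Theorem 2.1]{cw1})
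\begin{equation}\label{casimir}
\sum_k\chi_kf_js(\chi_k)=\frac{\dim H}{\dim\fC_j}F_j.
\end{equation}
For an $H$-module $V$ and $|\go|=1$, the {\bf $\go$-left kernel} is
$$\LKer_V^\go=\Big\{h\in H\ \Big|\ \sum h_1\ot h_2\cdot v=\go h\ot v\ \text{ for all }v\in V\Big\}.$$

A left coideal subalgebra $N$ is {\bf normal} if $H\tri N\subset N$. In that case $N$ is semisimple, its idempotent integral $\gL_N$ is central in $H$, and $H/\!/N=H/H(1-\gL_N)$ is a Hopf algebra of dimension $\dim H/\dim N$. Each Hopf quotient map $\pi$ of $H$ arises from a unique such $N$, namely $\{h\mid\sum h_1\ot\pi(h_2)=h\ot1\}$. See \cite{sk} and \cite[\S 1]{cw2}.

\begin{definition}
For subspaces $A,B\subset H$ and a normal left coideal subalgebra $M$, write $[A,B]\le M$ if
$$(a\tri b)\gL_M=\gep(a)\,b\gL_M\qquad\text{for all }a\in A,\ b\in B.$$
A normal left coideal subalgebra $N$ is {\bf abelian} if $[N,N]\le\C$. It is {\bf solvable} if there is a chain $\C=N_0\subset\dots\subset N_r=N$ of normal left coideal subalgebras of $H$ with $[N_{i+1},N_{i+1}]\le N_i$ for all $i$. It is {\bf nilpotent} if there is such a chain with $[N,N_{i+1}]\le N_i$ for all $i$.
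\end{definition}

These chains are solvable series in the sense of Cohen and Westreich \cite{cw2}, who do not require the terms to be normal in $H$. For group algebras the notions are the usual ones. Since
\begin{equation}\label{comm}
ab=\sum(a_1\tri b)a_2,
\end{equation}
$H$ is abelian exactly when it is commutative.

\medskip
For fusion categories we follow \cite{egno}. We write $d_X$ and $\dim\cD$ for Frobenius--Perron dimensions, $\Gr(\cD)$ for the Grothendieck ring and $\cZ(\cD)$ for the Drinfeld center. The subcategory $\cD_\ad$ is generated by the objects $X\ot X^*$ with $X$ simple. Put $\cD^{(0)}=\cD$ and $\cD^{(n+1)}=(\cD^{(n)})_\ad$. Then $\cD$ is nilpotent if some $\cD^{(n)}$ is $\Vect$ \cite{gn}. Fusion categories of prime power dimension are nilpotent \cite[Theorem 8.28]{eno1}.

Solvability of fusion categories is meant in the sense of \cite{eno2}. Braided nilpotent categories are solvable. Solvability passes to subcategories and quotients, and to extensions and equivariantizations by solvable groups \cite[Proposition 4.5]{eno2}.

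In a braided fusion category $\cD$ put $Q_{X,Y}=c_{Y,X}c_{X,Y}$. The objects $X,Y$ centralize each other if $Q_{X,Y}=\id$. The centralizer of a fusion subcategory $\cF$ is $\cF'$, and $\cZ_2(\cD)$ is the centralizer of $\cD$ in itself. All our braided categories are integral and carry the spherical structure with positive dimensions. The twists $\theta_X$ of simple objects are roots of unity, and $\theta_{X\ot Y}=Q_{X,Y}(\theta_X\ot\theta_Y)$. Let $S_{XY}$ be the trace of $Q_{X,Y}$. We use the following standard facts.

\medskip\noindent
(B1) For simple $Y$, the map $\varphi_Y(X)=S_{XY}/d_Y$ is a character of $\Gr(\cD)$, so its values are algebraic integers. If $\cD$ is modular these are all the characters, and the corresponding primitive idempotents are
$$e_Y=\frac{d_Y}{\dim\cD}\sum_{W\in\Irr\cD}S_{WY}\,W^*.$$
See \cite[\S\S 8.13--8.14]{egno}.

\medskip\noindent
(B2) One has $\cF''=\cF\vee\cZ_2(\cD)$. For simple $X,Y$, the map $Q_{X,Y}$ is a scalar if and only if $X$ centralizes $Y\ot Y^*$. The characters $\varphi_Y$ and $\varphi_{Y'}$ agree on $\cF$ if and only if $Y'\subset Y\ot T$ for some $T\in\cF'$. See \cite[\S 3]{dgno}.

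\medskip\noindent
(B3) The categories $\cD$ and $\cD^{\rm rev}$ embed in the modular category $\cZ(\cD)$ as each other's centralizers. The centralizer of $\widetilde\cD=\cD\vee\cD^{\rm rev}$ in $\cZ(\cD)$ is $\cZ_2(\cD)$.

\medskip\noindent
(B4) The objects of $\cZ_2(\cD)$ with trivial twist form a Tannakian category $\cE=\Rep G$. We denote the de-equivariantization of $\cD$ by $\ol\cD$, so that $\cD=\ol\cD{}^{\,G}$. The canonical functor $\Phi:\cD\to\ol\cD$ is braided and surjective, and it preserves dimensions and twists. For simple $X$, the object $\Phi(X)$ is a sum of $G$-conjugates of one simple object, and it contains $\one$ if and only if $X\in\cE$. Finally, $\cZ_2(\ol\cD)$ is either $\Vect$ or has exactly two simple objects $\one,\delta$, with $\delta$ invertible and $\theta_\delta=-1$. See \cite[\S 4]{dgno} and \cite[\S 2]{eno2}.

If a simple object $Y$ centralizes such a $\delta$, then $\theta_{\delta\ot Y}=-\theta_Y$. In particular $\delta\ot Y\not\cong Y$.

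\section{Some properties of semi kernels}

Fix an $H$-module $V$ of dimension $n>0$ with character $\chi$, and a number $\go$ with $|\go|=1$. Write $\chi\chi_k=\sum_l n_{kl}\chi_l$ and put $w_{kl}=d_kn_{kl}d_l/n$. Comparing degrees, and using $\chi\lambda=n\lambda$, we get
\begin{equation}\label{flow}
\sum_lw_{kl}=d_k^2,\qquad\sum_kw_{kl}=d_l^2.
\end{equation}
The next lemma is of Perron--Frobenius type. Related arguments appear in \cite{ksz,bu1,bu2}.

\begin{lemma}\label{edge}
Let $u$ be a linear form on $R(H)$ with $u(\chi x)=\go n\,u(x)$ for all $x$, and put $a_k=u(\chi_k)/d_k$. Then $a_l=\go a_k$ whenever $w_{kl}>0$.
\end{lemma}
\begin{proof}
The hypothesis says that $\sum_lw_{kl}a_l=\go d_k^2a_k$. Together with \eqref{flow} this gives
$$\sum_{k,l}w_{kl}|a_l-\go a_k|^2=\sum_ld_l^2|a_l|^2+\sum_kd_k^2|a_k|^2-2\sum_kd_k^2|a_k|^2=0.\qedhere$$
\end{proof}

\begin{theorem}\label{kernel}
Let $V\neq0$ be an $H$-module with character $\chi$, and let $|\go|=1$.

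{\rm (i)} For every idempotent $f$ of $R(H)$, we have $\gL\leftharpoonup fH^*\subset\LKer^\go_V$ if and only if $\chi f=\go\langle\chi,1\rangle f$.

{\rm (ii)} If $\fC^j\subset\LKer^\go_V$, then $\go$ is a root of unity whose order divides $\dim H/\dim\fC_j$.
\end{theorem}
\begin{proof}
(i) The map $y\mapsto\gL\leftharpoonup y$ is injective, and $x\rightharpoonup(\gL\leftharpoonup y)=\gL\leftharpoonup xy$ because $\gL$ is cocommutative. So the inclusion is equivalent to
\begin{equation}\label{coef}
xf=\go\langle x,1\rangle f\quad\text{for all matrix coefficients $x$ of $V$.}
\end{equation}
Taking $x=\chi$ gives one implication.

Conversely, assume $\chi f=\go nf$ with $f\ne0$. Then $\go n$ is a root of the minimal polynomial of $\chi$, so some nonzero $g\in\C[\chi]$ satisfies $g\chi=\go ng$. Choose a linear form $u_0$ with $u_0(g)=1$ and apply Lemma \ref{edge} to $u(x)=u_0(gx)$. We find that $a_k=\go^r$ for every constituent $\chi_k$ of $\chi^r$.

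Let $B\subset H^*$ be the Hopf subalgebra spanned by the matrix coefficients of the tensor powers of $V$. Let $\alpha:B\to B$ multiply the simple subcoalgebra containing $\chi_k$ by $a_k$. It multiplies the coefficients of $V^{\ot r}$ by $\go^r$, so it is an algebra automorphism. Let $B$ act on $H^*$ by $b\cdot y=\alpha^{-1}(b)y$. Then $\chi\cdot f=nf$.

Apply Lemma \ref{edge} to the Hopf algebra $B^*$ with $\go=1$. It shows that the $n$-eigenspace of left multiplication by $\chi$ on $R(B^*)$ is one dimensional. It is therefore spanned by the idempotent integral $\lambda_B$ of $B$. Since $R(B^*)$ is semisimple, $\lambda_B$ fixes every $n$-eigenvector of $\chi$ in every $R(B^*)$-module. Thus $f=\lambda_B\cdot f$, and so $b\cdot f=\langle b,1\rangle f$ for all $b\in B$. This gives \eqref{coef}.

\medskip
(ii) Let $\rho$ be an irreducible matrix representation of $R(H)$ with $\rho(F_j)=I$. The $\Z$-span of the $\chi_k$ is a ring, so $\rho$ is defined over a number field and preserves a lattice. This lattice becomes free after a finite extension of the field. We may therefore assume that all entries of all $\rho(\chi_k)$ are algebraic integers.

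By (i), $\rho(\chi)=\go nI$. Left multiplications by $\chi$ and $s(\chi)$ preserve $F_jR(H)$ and are adjoint for the inner product in which the $\chi_k$ are orthonormal. Hence $\rho(s(\chi))=\ol\go nI$. Put
$$a_k=\rho(\chi_k)_{11}/d_k,\qquad b_k=\rho(s(\chi_k))_{11}/d_k.$$
By Lemma \ref{edge}, $a_l=\go a_k$ and $b_l=\ol\go b_k$ whenever $w_{kl}>0$. The finite set of nonzero values of the $a_k$ contains $a_0=1$ and is stable under multiplication by $\go$. So $\go$ has finite order $t$.

Choose a set $\Sigma$ of coset representatives for $\langle\go\rangle$ in $\C^\times$. For $r\in\Z/t\Z$ put
$$J_r=\{k\mid a_k\in\go^r\Sigma\},\qquad \sigma_r=\sum_{k\in J_r}d_k^2a_kb_k.$$
Each $\sigma_r$ is an algebraic integer. If $w_{kl}>0$, then $a_kb_k=a_lb_l$, and $k\in J_r$ if and only if $l\in J_{r+1}$. Hence by \eqref{flow},
$$\sigma_r=\sum_{k\in J_r,\ l\in J_{r+1}}w_{kl}a_kb_k=\sum_{k\in J_r,\ l\in J_{r+1}}w_{kl}a_lb_l=\sigma_{r+1}.$$
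Choose $f_j$ so that $\rho(f_j)$ is the matrix unit $E_{11}$. The $(1,1)$ entry of \eqref{casimir} then reads
$$\frac{\dim H}{\dim\fC_j}=\sum_kd_k^2a_kb_k=t\sigma_0.$$
So $\sigma_0$ is a rational algebraic integer, and the result follows.
\end{proof}

\begin{rema}
The order of $\go$ can equal $\dim H/\dim\fC_j$. This happens for a generator and a faithful linear character of a cyclic group, and for the transpositions and the sign character of $S_3$. In (ii) one cannot replace $\fC^j$ by a single class. Indeed, let $H=(\C S_3)^*$ and let $\chi$ be a transposition. By (i), $\LKer_V^{-1}$ contains a class of dimension $2$, although $2$ does not divide $6/2$.
\end{rema}

\section{Commutators of fusion subcategories}

Let $\cD$ be an integral braided fusion category. Rigidity identifies $\End(X\ot Y)$ with $\Hom(X^*\ot X,Y\ot Y^*)$.

\begin{definition}
For objects $X,Y$ of $\cD$, let $X*Y$ be the image of the morphism $X^*\ot X\to Y\ot Y^*$ corresponding to $Q_{X,Y}$. The {\bf commutator} $[\cF,\cG]$ of fusion subcategories $\cF,\cG$ is the fusion subcategory generated by all $X*Y$ with $X\in\cF$ and $Y\in\cG$.
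\end{definition}

Put $U=X*Y$. The epimorphism $X^*\ot X\to U$ and the monomorphism $U\to Y\ot Y^*$ correspond to maps $\alpha:X\to X\ot U$ and $\beta:U\ot Y\to Y$, and
\begin{equation}\label{factor}
Q_{X,Y}=(\id_X\ot\beta)(\alpha\ot\id_Y).
\end{equation}
For simple $X,Y$ it follows that $X*Y\cong\one$ if and only if $Q_{X,Y}$ is a scalar. Braided tensor functors clearly preserve the operation $*$.

\begin{lemma}\label{three}
The condition ``$X*Y$ centralizes $W$'' is symmetric in $X,Y,W$.
\end{lemma}
\begin{proof}
Use the notation of \eqref{factor}. For $h:U\ot W\to W\ot U$ put
$$h^\sharp=(\id_{X\ot W}\ot\beta)(\id_X\ot h\ot\id_Y)(\alpha\ot\id_{W\ot Y}).$$
Rigidity turns $h^\sharp$ into the composite
$$X^*\ot X\ot W\twoheadrightarrow U\ot W\xrightarrow{\,h\,}W\ot U\hookrightarrow W\ot Y\ot Y^*,$$
so $h^\sharp$ determines $h$. Naturality of the braiding with respect to $\beta$ gives
\begin{align*}
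(c_{U,W})^\sharp&=(\id\ot c_{Y,W})(Q_{X,Y}\ot\id)(\id\ot c_{Y,W}^{-1}),\\
(c_{W,U}^{-1})^\sharp&=(\id\ot c_{W,Y}^{-1})(Q_{X,Y}\ot\id)(\id\ot c_{W,Y}).
\end{align*}
Hence $U$ centralizes $W$ if and only if $Q_{X,Y}\ot\id_W$ commutes with $\id_X\ot Q_{Y,W}$.

The pure braid group $P_3$ is generated by its center and the squares of the two elementary braids. So the condition says that $P_3$ acts on $X\ot Y\ot W$ through an abelian group. As $P_3$ is normal in the braid group, this is unaffected by permuting the factors.
\end{proof}

\begin{proposition}\label{calculus}
Let $\cF,\cG,\cK$ be fusion subcategories of $\cD$.

{\rm (i)} The condition ``$[\cF,\cG]$ centralizes $\cK$'' is symmetric in $\cF,\cG,\cK$.

{\rm (ii)} $[\cF,\cG]=[\cG,\cF]$, and this category is generated by the objects $X*Y$ with $X$ and $Y$ running over any generating sets of $\cF$ and $\cG$. In particular, commutators distribute over joins.

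{\rm (iii)} $[\cF,\cG]\subset\cF_\ad\cap\cG_\ad$. If $\cF$ centralizes $\cG$, then $[\cF,\cG]=\Vect$.

{\rm (iv)} If $\cD=\ol\cD$, then $\cF_\ad\subset[\cF,\cD]\vee\cZ_2(\cD)$.
\end{proposition}
\begin{proof}
Part (i) follows from Lemma \ref{three}.

For (ii), work in $\cZ(\cD)$, where a fusion subcategory is determined by its centralizer. By Lemma \ref{three}, $X*Y$ and $Y*X$ have the same centralizer. Moreover, for fixed $Y$ and $W$, the objects $X$ for which $X*Y$ centralizes $W$ form a fusion subcategory, namely the centralizer of $Y*W$. So this condition need only be checked on generators, in each variable in turn.

Part (iii) follows by taking the simple objects as generators.

For (iv), let $\cK=[\cF,\cD]'$. By (i), $[\cF,\cK]\subset\cZ_2(\cD)$. Let $X\in\cF$ and $Y\in\cK$ be simple. By (B4), $Y\ot Y^*$ does not contain $\delta$. Hence $X*Y\cong\one$ and $Q_{X,Y}$ is a scalar. By (B2), $\cF_\ad\subset\cK'=[\cF,\cD]\vee\cZ_2(\cD)$.
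\end{proof}

Put $\gamma_1(\cF)=\cF$ and $\gamma_{n+1}(\cF)=[\gamma_n(\cF),\cF]$. We call $\cF$ {\bf quasi-nilpotent} if some $\gamma_n(\cF)$ is $\Vect$. Symmetric categories are quasi-nilpotent, and so are fusion subcategories of quasi-nilpotent categories.

\begin{proposition}\label{fitting}
{\rm (i)} The join of two quasi-nilpotent fusion subcategories of $\cD$ is quasi-nilpotent.

{\rm (ii)} $\cD$ is quasi-nilpotent if and only if $\ol\cD$ is nilpotent.
\end{proposition}
\begin{proof}
(i) This is Fitting's argument. By distributivity, $\gamma_n(\cF_1\vee\cF_2)$ is the join of the iterated commutators $[\dots[\cF_{i_1},\cF_{i_2}],\dots,\cF_{i_n}]$. By Proposition \ref{calculus}(iii), such a commutator lies in $\gamma_r(\cF_i)$ if the index $i$ occurs $r\ge1$ times. For large $n$ they are therefore all trivial.

(ii) By Proposition \ref{calculus}(ii), $\Phi(\gamma_n(\cD))$ generates $\gamma_n(\ol\cD)$. Suppose $\ol\cD{}^{(n)}=\Vect$. Then $\gamma_{n+1}(\ol\cD)=\Vect$ by Proposition \ref{calculus}(iii). So $\gamma_{n+1}(\cD)\subset\cZ_2(\cD)$, and $\gamma_{n+2}(\cD)=\Vect$.

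Conversely, since $\cZ_2(\ol\cD)$ is pointed, Proposition \ref{calculus}(iv) gives by induction $\ol\cD{}^{(n)}\subset\gamma_{n+1}(\ol\cD)\vee\cZ_2(\ol\cD)$. If $\cD$ is quasi-nilpotent, the right side is pointed for large $n$. Hence $\ol\cD$ is nilpotent.
\end{proof}

\section{Objects of prime power dimension}

A theorem of Osima says that the $q$-block idempotents of a finite group are supported on elements of order prime to $q$. We need an analogue in which twists replace group elements. The rotation in its proof is the one behind higher Frobenius--Schur indicators \cite{ksz,ns}.

\begin{lemma}\label{osima}
Let $\cB$ be an integral modular category and $q$ a prime. Let $\mathcal O$ be the local ring of a number field at a prime above $q$. If $e=\sum_{W\in\Irr\cB}a_WW$ is an idempotent of $\mathcal O\ot\Gr(\cB)$, then $a_W=0$ whenever $q$ divides the order of $\theta_W$.
\end{lemma}
\begin{proof}
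By Ocneanu rigidity (\cite[\S 2.7]{eno1}, \cite[\S 9.1]{egno}), the category $\cB$, with its simple objects, braiding and twists, is defined over a number field $K$.

Let $V=\bigoplus_{X\in\Irr\cB}X$ and $n=q^k$. Write $V^{\ot n}=\bigoplus_\nu V_\nu$, where $V_\nu$ is the sum of those products of $n$ simple objects in which each $X$ occurs $\nu_X$ times. The rotation
$$r=c_{V,V^{\ot(n-1)}}(\theta_V\ot\id)$$
preserves each $V_\nu$, and the balancing identity gives $r^n=\theta_{V^{\ot n}}$. Thus $r$ acts on $\Hom(W,V_\nu)$ by a matrix over $K$ whose $n$-th power is the scalar $\theta_W$.

Suppose $q$ divides the order of $\theta_W$. Every eigenvalue $\zeta$ of this matrix is then a root of unity of order divisible by $q^{k+1}$. So $q^k$ divides $[\Q(\zeta):\Q]$, and hence divides $[K:\Q][K(\zeta):K]$. Factoring the characteristic polynomial over $K$, we see that
$$q^k\ \text{ divides }\ [K:\Q]\dim\Hom(W,V_\nu).$$
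Since $e=e^n$, we have
$$a_W=\sum_\nu\Big(\prod_Xa_X^{\nu_X}\Big)\dim\Hom(W,V_\nu).$$
Therefore $[K:\Q]a_W\in q^k\mathcal O$ for every $k$, and $a_W=0$.
\end{proof}

We also use the categorical form of Burnside's vanishing lemma.

\begin{lemma}[{\cite[Lemma 7.1]{eno2}}]\label{vanish}
If $X,Y$ are simple objects of coprime dimensions in an integral braided fusion category, then either $S_{XY}=0$ or $Q_{X,Y}$ is a scalar.
\end{lemma}

The following is the key step.

\begin{proposition}\label{key}
Let $\cD=\ol\cD$ be an integral braided fusion category generated by simple objects whose dimensions are powers of a prime $p$. Then the twist of every simple object of $\cD_\ad$ has $p$-power order.
\end{proposition}
\begin{proof}
Let $\cB=\cZ(\cD)$. The subcategory $\widetilde\cD$ of (B3) is generated by a set $\mathcal X$ of simple objects of $p$-power dimension. Its centralizer $\cZ_2(\cD)$ is pointed of dimension $z\in\{1,2\}$.

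Fix a prime $q\ne p$. Take a number field containing the twists of $\cB$, and hence all $S_{XY}$. Let $\mathfrak q$ be a prime of this field above $q$, with local ring $\mathcal O$. Define
$$I=\{Y\in\Irr\cB\mid\varphi_Y(X)\equiv d_X \bmod\mathfrak q\ \text{ for all }X\in\widetilde\cD\},\qquad e=\sum_{Y\in I}e_Y.$$

\smallskip\noindent{\it Step 1: $e$ has coefficients in $\mathcal O$.}
For each simple $T\notin I$ choose $X_T\in\widetilde\cD$ violating the congruence, and put $y=\prod_{T\notin I}(X_T-\varphi_T(X_T)\one)$. Then $\varphi_Y(y)$ is zero for $Y\notin I$ and is a unit of $\mathcal O$ for $Y\in I$. Hence
$$e=\one-\prod_{Y\in I}\big(\one-y/\varphi_Y(y)\big)\in\mathcal O\ot\Gr(\cB).$$

\smallskip\noindent{\it Step 2: if $Y\in I$ and $p\nmid d_Y$, then $Y$ is invertible.}
For $X\in\mathcal X$ we have $\varphi_Y(X)\equiv d_X\not\equiv0$, so $S_{XY}\ne0$. By Lemma \ref{vanish} and (B2), $Y\ot Y^*$ centralizes $\mathcal X$, and thus lies in $\cZ_2(\cD)$. An invertible object occurs at most once in $Y\ot Y^*$. So $d_Y^2\le2$, and $d_Y=1$.

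\smallskip\noindent{\it Step 3: the number of invertible objects in $I$ is $zq^r$ for some $r$.}
For invertible $a$ and simple $X$, the map $Q_{a,X}$ is a root of unity $\zeta_a(X)$, and $\varphi_a(X)=\zeta_a(X)d_X$. The value of $\zeta_a$ on a constituent of a tensor product of simple objects is the product of its values on the factors. A root of unity is congruent to $1$ modulo $\mathfrak q$ exactly when its order is a power of $q$. Since $d_X$ is a unit for $X\in\mathcal X$, it follows that $a\in I$ if and only if $\zeta_a(X)$ has $q$-power order for all $X\in\mathcal X$.

These $a$ therefore form a group. The homomorphism $a\mapsto(\zeta_a(X))_{X\in\mathcal X}$ maps it onto a $q$-group, with kernel $\Irr\cZ_2(\cD)$.

\smallskip\noindent{\it Step 4: conclusion.}
Let $W\in\cD_\ad$ be simple. By (B1), the coefficient of $W^*$ in $e$ is $d_W/\dim\cB$ times
\begin{equation}\label{sum}
\sum_{Y\in I}d_Y\varphi_W(Y)=zq^r+\sum_{Y\in I,\ p\mid d_Y}d_Y\varphi_W(Y).
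\end{equation}
Here we used Steps 2 and 3, and the fact that invertible objects centralize $\cD_\ad$. The last sum is $p$ times an algebraic integer. So \eqref{sum} is nonzero if $p\nmid z$.

Suppose $p=z=2$, so that $q$ is odd. For $Y\in I$ we have $\varphi_Y(\delta)=\pm1$ and $\varphi_Y(\delta)\equiv1$, so $Y$ centralizes $\delta$. Hence $\delta\ot Y\not\cong Y$. As $\delta$ centralizes $\widetilde\cD$, the object $\delta\ot Y$ lies in $I$ and contributes the same term to \eqref{sum} as $Y$. The last sum is therefore $4$ times an algebraic integer, while $zq^r=2q^r$. Again \eqref{sum} is nonzero.

By Lemma \ref{osima}, $q$ does not divide the order of $\theta_{W^*}=\theta_W$. This holds for every prime $q\ne p$.
\end{proof}

Ng and Schauenburg proved a Cauchy theorem: every prime dividing the dimension of an integral modular category divides the order of some twist \cite[Theorems 7.7 and 8.4]{ns}. We need a version which allows the object $\delta$.

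\begin{lemma}\label{cauchy}
If all twists of an integral braided fusion category $\cR$ have $p$-power order, then $\dim\ol\cR$ is a power of $p$.
\end{lemma}
\begin{proof}
By (B4) we may assume $\cR=\ol\cR$. If $\cR$ is modular, the Cauchy theorem applies. Otherwise $\cR$ contains $\delta$ and $p=2$. By the Cauchy theorem it then suffices to show that all twists of $\cB=\cZ(\cR)$ have $2$-power order, since $\dim\cB=(\dim\cR)^2$.

This holds on $\widetilde\cR$, because $\cR$ and $\cR^{\rm rev}$ centralize each other. By (B2) and (B3), $\widetilde\cR$ is the centralizer of $\delta$. So $Q_{\delta,Y}=-1$ for simple $Y\notin\widetilde\cR$.

Let $K$ be the field generated by all roots of unity of $2$-power order, and let $\sigma\in\mathrm{Gal}(\ol\Q/K)$. By Galois symmetry \cite[Theorem II]{dln}, there is a permutation $Y\mapsto Y^\sigma$ of $\Irr\cB$ with
$$\sigma(S_{YW})=S_{Y^\sigma W},\qquad\theta_{Y^\sigma}=\sigma^2(\theta_Y).$$
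No signs or normalizing factors occur here, since all $d_Y$ are positive integers and the Gauss sum of $\cB$ is the positive integer $\dim\cR$.

Let $Y\in\widetilde\cR$ be simple. For simple $W\in\widetilde\cR$ the balancing identity gives $S_{YW}\in K$. Hence $\varphi_Y$ and $\varphi_{Y^\sigma}$ agree on $\widetilde\cR$, and by (B2), $Y^\sigma$ is $Y$ or $\delta\ot Y$. The second case is impossible, since $\theta_{Y^\sigma}=\theta_Y$. As $\sigma$ was arbitrary, $S_{YW}\in K$ for \emph{all} $W\in\Irr\cB$.

Now let $W\notin\widetilde\cR$ be simple. By \cite[\S 8.15]{egno},
$$\theta_W^{-1}d_W\dim\cR=\sum_{Y\in\Irr\cB}\theta_Yd_YS_{YW}.$$
For $Y\notin\widetilde\cR$ we have $\theta_{\delta\ot Y}=\theta_Y$ and $S_{\delta\ot Y,W}=-S_{YW}$, so these terms sum to zero. The remaining terms lie in $K$. Thus $\theta_W$ is a root of unity in $K$, and its order is a power of $2$.
\end{proof}

\begin{theorem}\label{braided}
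Let $\cD$ be an integral braided fusion category generated by simple objects of prime power dimension, and let $\cR=[\cD,\cD]$.

{\rm (i)} If these dimensions are all powers of $p$, then the twists of $\cR$ have $p$-power order and $\dim\ol\cR$ is a power of $p$.

{\rm (ii)} In general, $\cR$ is quasi-nilpotent.
\end{theorem}
\begin{proof}
(i) By (B4), for simple $X$ the dimension of each constituent of $\Phi(X)$ divides $d_X$. So Proposition \ref{key} applies to $\ol\cD$. Since $\Phi(\cR)\subset[\ol\cD,\ol\cD]\subset\ol\cD_\ad$, the twists of $\cR$ have $p$-power order. Now use Lemma \ref{cauchy}.

(ii) Write $\cD$ as a finite join $\bigvee_p\cD_p$, where $\cD_p$ is generated by simple objects of $p$-power dimension. Then $\cR=\bigvee_{p,q}[\cD_p,\cD_q]$. By Proposition \ref{fitting}(i), it suffices to show that each $\cF=[\cD_p,\cD_q]$ is quasi-nilpotent. For $p=q$ this follows from (i) and Proposition \ref{fitting}(ii).

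Let $p\neq q$. Since $\cF\subset\cD_p\cap\cD_q$, we have
$$[\cF,\cF]\subset[\cD_p,\cD_p]\cap[\cD_q,\cD_q].$$
By (i), all twists of $[\cF,\cF]$ equal $1$, so $[\cF,\cF]$ centralizes itself. By Proposition \ref{calculus}(i), $[[\cF,\cF],\cF]$ centralizes $\cF$. Hence $\gamma_4(\cF)=\Vect$.
\end{proof}

\begin{coro}\label{solv}
Under the hypothesis of Theorem \ref{braided}, $\ol\cD$ is solvable.
\end{coro}
\begin{proof}
The hypothesis passes to $\ol\cD$, so assume $\cD=\ol\cD$ and put $\cF=\cD_\ad$. By Proposition \ref{calculus}(iv), $\cF\subset[\cD,\cD]\vee\cZ_2(\cD)$. By Theorem \ref{braided} and Proposition \ref{fitting}, $\ol\cF$ is nilpotent, hence solvable.

If $Y\in\cZ_2(\cF)$ is simple, then $Y\ot Y^*\in\cZ_2(\cD)$ by (B2), so $Y$ is invertible. Thus $\cF$ is an equivariantization of $\ol\cF$ by an abelian group. Finally, $\cD$ is an extension of $\cF$ by its universal grading group, which is abelian.
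\end{proof}

\section{Conjugacy classes of prime power dimension}

Let $\cY\simeq\cZ(\Rep H)$ be the integral modular category of left Yetter--Drinfeld modules over $H$. With the adjoint action and the coaction $\Delta$, $H$ is an algebra in $\cY$. Its subalgebras in $\cY$ are the normal left coideal subalgebras, and the conjugacy classes are simple subobjects \cite[\S 1]{cw1}. The braiding on $H\ot H$ is $a\ot b\mapsto\sum(a_1\tri b)\ot a_2$. Let $\mu$ denote the multiplication. By \eqref{comm} and a direct computation,
\begin{equation}\label{twofacts}
\mu\, Q_{H,H}=\mu,\qquad(\gep\ot\id)Q_{H,H}(a\ot b)=a\tri b.
\end{equation}

The integral $\lambda:H\to\one$ is a morphism in $\cY$. On a normal left coideal subalgebra $N$ the form $\lambda(xy)$ is non-degenerate, because $N$ is semisimple and $\lambda|_N$ is the character of a faithful $N$-module.

Let $\cR\subset\cY$ be a fusion subcategory. For $V\in\cY$, let $V_\cR$ be the largest subobject of $V$ lying in $\cR$, and let $E_V$ be the canonical projection of $V$ onto $V_\cR$. It is natural in $V$. If $U\in\cR$ and $W\notin\cR$ is simple, then no constituent of $U\ot W$ lies in $\cR$. Hence
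\begin{equation}\label{expect}
E_{U\ot V}=\id_U\ot E_V,\qquad E_{V\ot U}=E_V\ot\id_U\qquad(U\in\cR).
\end{equation}
If $N$ is a normal left coideal subalgebra then so is $N_\cR$, and $N_{\Vect}=\C$.

The next lemma transfers commutators from $\cY$ to $H$.

\begin{lemma}\label{transfer}
Let $N$ be a normal left coideal subalgebra, and let $A,B\subset N$ be subobjects in $\cY$. If $A*B\in\cR$, then $[A,B]\le N_\cR$.
\end{lemma}
\begin{proof}
Let $U\in\cR$ be a dual of $A*B$. By rigidity, \eqref{factor} can be rewritten as $Q_{A,B}=(\alpha\ot\id_B)(\id_A\ot\beta)$, now with $\beta:B\to U\ot B$ and $\alpha:A\ot U\to A$. Put
$$\kappa=(\id_U\ot\mu)(\beta\ot\id_N):B\ot N\to U\ot N.$$
Associativity and the first identity in \eqref{twofacts} give, on $A\ot B\ot N$,
$$\mu(\alpha\ot\id_N)(\id_A\ot\kappa)=\mu(\id_A\ot\mu).$$
Compose on the right with $\id_A\ot E_{B\ot N}$. By naturality and \eqref{expect}, we have $\kappa E_{B\ot N}=(\id_U\ot E_N)\kappa$ and $\mu E_{B\ot N}=E_N\mu$. We obtain
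$$\mu(\id_A\ot E_N\mu)(Q_{A,B}\ot\id_N)=\mu(\id_A\ot E_N\mu).$$
Now apply $\gep$ and use the second identity in \eqref{twofacts}. For $a\in A$ and $b\in B$, the element $y=a\tri b-\gep(a)b$ of $N$ satisfies
$$\gep(E_N(yz))=0\qquad\text{for all }z\in N.$$

Let $M=N_\cR$. By naturality and \eqref{expect}, $E_N$ is right $M$-linear and $\lambda E_N=\lambda$ on $N$. Since $\gL_M$ is central, we get for all $z\in N$
$$\lambda(y\gL_Mz)=\lambda\big(E_N(yz)\gL_M\big)=\gep(E_N(yz))\lambda(\gL_M)=0.$$
By non-degeneracy, $y\gL_M=0$.
\end{proof}

\begin{theorem}\label{main}
Let $H$ be a semisimple Hopf algebra over $\C$. Let $N$ be the subalgebra generated by a family of conjugacy classes, each of prime power dimension. Then $N$ is a normal left coideal subalgebra, and:

{\rm (i)} There is a nilpotent normal left coideal subalgebra $M\subset N$ with $[N,N]\le M$. In particular $N$ is solvable.

{\rm (ii)} If all the dimensions are powers of one prime $p$, then $M$ can be chosen to contain normal left coideal subalgebras $L_1\subset L_2$ of $H$ such that $\dim M/\dim L_2$ is a power of $p$ and
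$$[N,L_1]\le\C,\qquad[N,L_2]\le L_1,\qquad[M,L_2]\le\C.$$
\end{theorem}
\begin{proof}
Let $\cD\subset\cY$ be the fusion subcategory generated by the given classes. The algebra $N$ is a sum of images of their tensor products under multiplication. So it is a subalgebra in $\cY$, and $N\in\cD$. Put $\cR=[\cD,\cD]$ and $M=N_\cR$.

\medskip
(i) Since $N*N\in\cR$, Lemma \ref{transfer} gives $[N,N]\le M$. Put $M_i=N_{\gamma_i(\cR)}$, so that $M=M_1\supset M_2\supset\cdots$. Since $M*M_i\in\gamma_{i+1}(\cR)$, the same lemma gives $[M,M_i]\le M_{i+1}$. By Theorem \ref{braided}(ii), $M_i=\C$ for large $i$. Thus $M$ is nilpotent.

\medskip
(ii) Let $\cE=\Rep G\subset\cZ_2(\cR)$ and $\Phi:\cR\to\ol\cR$ be as in (B4), and put $\cE_1=[\cE,\cD]\subset\cE$. Since $[\cD,\cD]$ centralizes $\cE$, Proposition \ref{calculus}(i) shows that $\cE_1$ centralizes $\cD$. Set $L_1=N_{\cE_1}$ and $L_2=N_\cE$. Then
$$N*L_1\in\Vect,\qquad N*L_2\in\cE_1,\qquad M*L_2\in\Vect,$$
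and Lemma \ref{transfer} gives the three relations.

It remains to compute $\dim M/\dim L_2$. The algebra $M$ is commutative in $\cR$ by \eqref{comm}, and it is connected, that is, $\Hom(\one,M)=\C$. It is also separable. Indeed, dual bases $x_i,y_i$ of $M$ for the form $\lambda(xy)$ define a morphism $\one\to M\ot M$ in $\cR$. So $\sum x_iy_i$ is a scalar, and it is nonzero since $\lambda(\sum x_iy_i)=\dim M$. A multiple of $\sum x_i\ot y_i$ is thus a separability element.

Hence $\Phi(M)$ is a commutative separable algebra in $\ol\cR$. By (B4), the commutative semisimple algebra $\Hom(\one,\Phi(M))$ has dimension $\dim L_2$. The group $G$ acts on it with invariants $\Hom(\one,M)=\C$, and so permutes its primitive idempotents transitively. Therefore $\Phi(M)$ is a direct product of $\dim L_2$ connected commutative separable algebras, each of dimension $\dim M/\dim L_2$.

If $A$ is one of them, the $A$-modules in $\ol\cR$ form a fusion category of dimension $\dim\ol\cR/d_A$ \cite[\S 3]{dmno}. This number is an algebraic integer, so $d_A$ divides $\dim\ol\cR$. By Theorem \ref{braided}(i), $d_A$ is a power of $p$.
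\end{proof}

\begin{rema}
Let $H$ be a group algebra and write $N=\C K$. Part (i) says that the derived subgroup $K'$ is nilpotent, which gives the results of \cite{ka,cc}. In case (ii), let $P$ be the Sylow $p$-subgroup of the nilpotent group spanning $M$. The derived subgroup of $K/P$ lies in its second center, so $K/P$ is nilpotent. It is generated by elements with $p$-power class size, so its $p'$-part is central. Hence $K'$ is a $p$-group, which is the theorem of \cite{css}.
\end{rema}

We now show that this last simplification fails for Hopf algebras.

\begin{example}\label{sharp}
Let $H$ be factorizable. For a fusion subcategory $\cF\subset\Rep H$, let $N(\cF)$ be the image under the Drinfeld map of the matrix coefficients of $\cF$. By \cite[Lemmas 4.1 and 4.2]{cw1}, $\cF\mapsto N(\cF)$ is a dimension preserving lattice isomorphism onto the normal left coideal subalgebras. The coefficients of a simple object $X$ are mapped onto a class of dimension $d_X^2$.

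The modules on which $N(\cF)$ acts trivially are those of $\cF'$. The image in $\End(W)$ of the class belonging to $X$ is $X*W$. So $[N(\cF),N(\cG)]\le N(\cK)$ means that $\cF$ centralizes $[\cG,\cK']$. By Proposition \ref{calculus}(i),
$$[N(\cF),N(\cG)]\le N(\cK)\iff[\cF,\cG]\subset\cK.$$

(a) Let $H=D(S_3)$. Then $\cD=\Rep H$ is generated by a simple object of dimension $3$, so $H$ is generated by a class of dimension $9$. By Proposition \ref{calculus}(iii) and (iv), $[\cD,\cD]=\cD_\ad$, which has dimension $18$. So $[H,H]\le M$ forces $18\mid\dim M$. Thus one cannot take $L_2=\C$ in Theorem \ref{main}(ii).

(b) Let $\Gamma=S_3\wr\Z_3$ and $H=D(\Gamma)$. Let $\cD$ consist of the $\Gamma$-equivariant vector bundles on $\Gamma$ supported on the base group $S_3^3$. Then $\cZ_2(\cD)=\Rep\Z_3$ and $\ol\cD=(\Rep D(S_3))^{\boxtimes3}$. Let $\tau$ be a transposition, and let $X$ be the trivial line bundle on the class of $(\tau,1,1)$, so that $d_X=9$. The category $\cD$ is generated by $X$ and $\Rep\Z_3$. Hence $N=N(\cD)$ is generated by classes of $3$-power dimension.

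The category $[\cD,\cD]$ maps onto $\ol\cD_\ad$, of dimension $18^3$. So $[N,N]\le M$ forces $8\mid\dim M$. On the other hand, suppose $L=N(\cF)\subset N$ satisfies $[N,L]\le\C$, that is, $[\cD,\cF]=\Vect$. By Proposition \ref{calculus}(iv) the image of $\cF$ in $\ol\cD$ is pointed, so $\cF\subset\Rep(\Z_2\wr\Z_3)$. Each simple $Y\in\cF$ has $Q_{X,Y}$ scalar, so $(\tau,1,1)$ acts on $Y$ as a scalar. Hence $\cF\subset\Rep(\Z_2\times\Z_3)$ and $\dim L$ divides $6$. Thus $\dim M/\dim L$ is never a power of $3$, and one cannot take $L_1=\C$ in Theorem \ref{main}(ii).
\end{example}

\section{Applications}

The second statement below is \cite[Theorem 4.5]{cw1} without quasitriangularity.

\begin{coro}\label{simple}
Let $H$ be a semisimple Hopf algebra over $\C$, and let $\fC\ne\C$ be a conjugacy class of prime power dimension. If $\fC$ lies in a minimal normal left coideal subalgebra $N$, then $N$ is abelian. In particular, if $\C$ and $H$ are the only normal left coideal subalgebras, then $H$ is a group algebra of prime order.
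\end{coro}
\begin{proof}
By minimality, $\fC$ generates $N$, and the subalgebra $M$ of Theorem \ref{main}(i) is $\C$ or $N$. If $M=\C$, then $N$ is abelian. If $M=N$, then $N$ is nilpotent and the only available chain is $\C\subset N$, so again $N$ is abelian.

If $N=H$, it follows that $H=(\C G)^*$ for a finite group $G$. Subgroups of $G$ give Hopf quotients of $H$, so $G$ has prime order.
\end{proof}

The categorical $p^aq^b$ theorem of \cite{eno2} concerns a different notion of solvability. For the notion defined by integrals, the following was proved in \cite[Theorem 3.11]{cw2} when $H$ is quasitriangular.

\begin{theorem}\label{paqb}
Every semisimple Hopf algebra $H$ over $\C$ of dimension $p^aq^b$, with $p,q$ prime, is solvable. It has a solvable series all of whose terms are normal in $H$.
\end{theorem}
\begin{proof}
We use induction on $\dim H$, and may assume that $p$ divides $\dim H$. Write $H$ as a direct sum of conjugacy classes, one of which is $\C$. Some other class has dimension prime to $p$, hence a power of $q$. By Theorem \ref{main} it generates a solvable normal left coideal subalgebra $N\ne\C$.

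By induction, $\ol H=H/\!/N$ has a solvable series $\C=\ol N_0\subset\dots\subset\ol N_r=\ol H$ with normal terms. Let $N_i$ be the normal left coideal subalgebra of $H$ with $H/\!/N_i=\ol H/\!/\ol N_i$. Then $N=N_0\subset\dots\subset N_r=H$, and the image of $N_i$ in $\ol H$ lies in $\ol N_i$. The relation $[N_{i+1},N_{i+1}]\le N_i$ is an identity in $H/\!/N_i$, so it follows from $[\ol N_{i+1},\ol N_{i+1}]\le\ol N_i$. Appending this chain to a solvable series of $N$ completes the proof.
\end{proof}

We close with a consequence for fusion categories. Let $F:\cZ(\cC)\to\cC$ be the forgetful functor of a fusion category $\cC$, and let $I$ be its right adjoint. The conjugacy classes of $\cC$ are the simple summands of $I(\one)$ \cite{sh}. The next theorem reduces to \cite[Theorem 4.10]{bu3} when $\cC$ is braided and every class has prime power dimension.

\begin{theorem}\label{fusion}
Let $\cC$ be a weakly integral fusion category. Let $\cD\subset\cZ(\cC)$ be the fusion subcategory generated by the conjugacy classes of prime power dimension, and assume that $I(\one)\in\cD$. Then $\cC_\ad$ is solvable. If $\Gr(\cC)$ is commutative, then $\cC$ is solvable.
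\end{theorem}
\begin{proof}
The category $\cD$ is integral, since the objects of integer dimension in a weakly integral category form a fusion subcategory \cite{gn}. By Corollary \ref{solv}, $\ol\cD$ is solvable.

The algebra $I(\one)$ is Lagrangian. Its category of modules is $\cC$, with $F$ as the free module functor, and its local modules form $\Vect$ \cite[\S\S 3--4]{dmno}. An object centralizing $I(\one)$ has a local free module, so $F$ sends it to $\Vect$. This applies to the subcategory $\cE=\Rep G\subset\cZ_2(\cD)$ of (B4).

Recall that $\ol\cD$ is the category of modules in $\cD$ over the algebra $O\in\cE$ of functions on $G$. Now $F(O)$ is an ordinary commutative semisimple algebra. Since $O$ centralizes $\cD$, any character of $F(O)$ defines a tensor functor $\ol\cD\to\cC$, $Y\mapsto F(Y)\ot_{F(O)}\one$, through which $F|_\cD$ factors. The image of this functor is solvable. It contains $F(I(\one))\cong\bigoplus_{V\in\Irr\cC}V\ot V^*$, and therefore contains $\cC_\ad$.

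If $\Gr(\cC)$ is commutative, then $\cC$ is an extension of $\cC_\ad$ by an abelian group, so $\cC$ is solvable.
\end{proof}

\begin{rema}
Commutativity cannot be dropped from the last assertion. The category of $A_5$-graded vector spaces is not solvable, although its classes have dimensions $1,3,3,4,5$.
\end{rema}

\begin{thebibliography}{99}

\bibitem{bu1} S. Burciu, \emph{Kernels of representations and coideal subalgebras of Hopf algebras}, Glasgow Math. J. 54 (2012), 107--119.

\bibitem{bu2} S. Burciu, \emph{On an analogue of a Brauer theorem for fusion categories}, arXiv:1503.04601.

\bibitem{bu3} S. Burciu, \emph{An It\^o--Michler type theorem and the prime class graph of weakly integral braided fusion categories}, arXiv:2611.04942.

\bibitem{cc} A. R. Camina and R. D. Camina, \emph{Implications of conjugacy class size}, J. Group Theory 1 (1998), 257--269.

\bibitem{css} A. R. Camina, P. Shumyatsky and C. Sica, \emph{On elements of prime-power index in finite groups}, J. Algebra 323 (2010), 522--525.

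\bibitem{cw1} M. Cohen and S. Westreich, \emph{Character tables and normal left coideal subalgebras}, J. Pure Appl. Algebra 218 (2014); arXiv:1212.5785.

\bibitem{cw2} M. Cohen and S. Westreich, \emph{Solvability for semisimple Hopf algebras via integrals}, arXiv:1604.07550.

\bibitem{dmno} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. 677 (2013), 135--177.

\bibitem{dln} C. Dong, X. Lin and S.-H. Ng, \emph{Congruence property in conformal field theory}, Algebra Number Theory 9 (2015), 2121--2166.

\bibitem{dgno} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, \emph{On braided fusion categories I}, Selecta Math. 16 (2010), 1--119.

\bibitem{egno} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem{eno1} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005), 581--642.

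\bibitem{eno2} P. Etingof, D. Nikshych and V. Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. 226 (2011), 176--205.

\bibitem{gn} S. Gelaki and D. Nikshych, \emph{Nilpotent fusion categories}, Adv. Math. 217 (2008), 1053--1071.

\bibitem{ksz} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, \emph{On higher Frobenius--Schur indicators}, Mem. Amer. Math. Soc. 181 (2006), no. 855.

\bibitem{ka} L. S. Kazarin, \emph{Burnside's $p^\alpha$-lemma}, Math. Notes 48 (1990), 749--751.

\bibitem{ns} S.-H. Ng and P. Schauenburg, \emph{Frobenius--Schur indicators and exponents of spherical categories}, Adv. Math. 211 (2007), 34--71.

\bibitem{sh} K. Shimizu, \emph{The monoidal center and the character algebra}, arXiv:1504.01178.

\bibitem{sk} S. Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. 359 (2007), 2597--2623.

\bibitem{zh} Y. Zhu, \emph{Hopf algebras of prime dimension}, Internat. Math. Res. Notices 1994, no. 1, 53--59.

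\end{thebibliography}
\end{document}
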